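\documentclass{aip-cp}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\alt{\stackrel{<}{\sim}}
\def\agt{\stackrel{>}{\sim}}
\def\tz{\widetilde Z}
\usepackage[numbers]{natbib}

\begin{document}

\title{(Visible) axion dark matter from natural supersymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Kim-Nilles solution to the SUSY mu problem supplies an axion, but the
higgsinos nearly cancel its coupling to photons ($E/N=2$). We show that
protecting this axion from gravity can remove the cancellation.
First, no $SU(5)$-compatible abelian symmetry with universal anomalies gives
the protection, not even the widely used $Z_{24}^R$. Each allows a
Peccei-Quinn violating potential $\sim m_{3/2}^3\mu$, which is too large by at
least 25 orders of magnitude.
Second, we consider symmetries whose anomaly is cancelled by complete
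vector-like multiplets. In three of the four two-singlet models, adequate
protection then forces $E/N\ge 34/15$, $7/3$ or $13/6$. The fourth model is an
exception.
Third, we construct a $Z_{54}\times Z_8^R$ model with $E/N=22/9$ which needs no
Green-Schwarz term and has $\bar\theta\alt 10^{-12}$, with gravitino mass
insertions and loops included. The same symmetry protects the proton, gives
Dirac neutrino masses of the observed size and lets the higgsino decay before
nucleosynthesis. The dark matter is then an axion of mass near $30\ \mu$eV whose
photon coupling is 70\% of the ordinary DFSZ value.
\end{abstract}

\section{Introduction: the mu problem and the quality of the axion}

In 1984, Kim and Nilles (KN) saw that one symmetry could cure two
problems\cite{kn}. A Peccei-Quinn (PQ) symmetry forbids the superpotential term
$\mu H_uH_d$. Breaking it at a scale $v$ restores $\mu\sim v^2/M_P$ and leaves a
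DFSZ axion\cite{dfsz} to solve the strong CP problem. Baer\cite{baer} combined
this mechanism with natural SUSY, where $\mu\sim 100-300$ GeV. He argued that
dark matter is mostly axions with a small higgsino admixture, and that both
would be detected.

Three difficulties now confront this picture.
1. The LZ limits\cite{lz} appear to exclude thermally produced natural
higgsinos, even at their reduced abundance\cite{allaxion}.
2. Higgsino loops change the anomaly ratio $E/N$ from $8/3$ to $2$\cite{bbs}, so
that the coupling
\be
g_{a\gamma\gamma}=\frac{\alpha}{2\pi f_a}C_\gamma ,\qquad
C_\gamma=\frac{E}{N}-C_{QCD}
\label{eq:g}
\ee
nearly vanishes. Chiral perturbation theory gives $C_{QCD}=1.92(4)$\cite{ghpv},
and a recent lattice calculation gives $1.77(8)$\cite{brandt}.
3. Gravity is expected to violate global symmetries, so a gauge symmetry must
forbid PQ-violating operators to high order. This is the axion quality
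problem\cite{quality}.

Discrete gauge symmetries have long been used for the last
purpose\cite{cl,bgw}. In natural SUSY the current choice is one of the
$SU(5)$-compatible symmetries $Z_n^R$ of Lee {\it et al.}\cite{lee}, whose
anomalies are cancelled by a Green-Schwarz (GS) term. Among these, $Z_{24}^R$ is
regarded as gravity-safe\cite{lee,gspq,seren}. Some $Z_n^R$ models also let the
higgsino decay early and leave only axions\cite{allaxion,wimpq}. These need
further protection against proton decay, and they retain $E/N=2$\cite{seren}.

The closest work to ours is by Bhattiprolu and Martin\cite{bm}, who added
vector-like multiplets to the KN models. They allowed GS terms and counted
superpotential operators made of the PQ fields. On that basis they found
protecting symmetries for every available pair $(E,N)$, so that quality did not
restrict the photon coupling. Harigaya {\it et al.}\cite{hisy} cancelled the
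anomalies of a discrete $R$-symmetry with extra multiplets, and included powers
of $m_{3/2}$ in the PQ-violating operators. We take both ideas from them.

Here we obtain three results which, to our knowledge, are new. The first
excludes the $SU(5)$-compatible symmetries as a solution to the quality problem.
The second turns quality into a lower bound on $g_{a\gamma\gamma}$. The third is
a model which saturates this bound and meets all three difficulties.

\section{Axion quality: the gravitino mass as a spurion}

We assume gravity mediation, with soft terms $m\sim m_{3/2}\agt 1$ TeV and
$M_P=2.435\times 10^{18}$ GeV. The KN axion is taken to be the only light axion.
Let $G$ be the protecting symmetry, an abelian group which may contain
$R$-symmetries. As always in the quality problem, every $G$-invariant operator is
presumed to be present.

Fix an element of $G$. It rotates a superfield $\Phi$ by a phase $q(\Phi)$ and
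the superpotential by a phase $w$. Gauginos then rotate by $w/2$ and matter
fermions by $q-w/2$. The $SU(3)$ and $SU(2)$ anomalies $A_{3,2}$ are the sums of
these fermion phases, weighted by twice the Dynkin index. Equations between
phases hold modulo $2\pi$.

Cancelling the cosmological constant requires a hidden sector superpotential with
$|\langle W\rangle|=m_{3/2}M_P^2$. Operators may therefore contain the spurion
\be
\omega=\langle W\rangle/M_P^3,\qquad |\omega|=m_{3/2}/M_P,\qquad q(\omega)=w .
\ee
Write $\epsilon=v/M_P$. For KN vevs $v\sim\sqrt{mM_P}$ we have
$|\omega|\sim\epsilon^2$, so we count $\omega$ as having dimension two. Consider
an operator of dimension $n$ made from $\omega$ and the PQ-breaking singlets.
Define its {\it order} as $n$ if it is in the K\"ahler potential $K$, and as
$n-2$ if it is in $W$. Let $d$ be the lowest order of an allowed PQ-violating
operator. (For superpotential terms, $d+2$ is the $p$ of Ref.~\cite{bm}.) Then
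\be
\delta V\sim m^2M_P^2\,\epsilon^{d},\qquad
\bar\theta\sim\delta V/\chi,\qquad \chi=(75.5\ {\rm MeV})^4 .
\ee
For $d=7$ this gives $\bar\theta\sim 3\times10^{-7}(m/{\rm TeV})^{11/2}$, and
larger vevs do not help. Thus $\bar\theta<10^{-10}$ requires $d\ge 8$.

\medskip\noindent
{\bf Result 1.} {\it Suppose the fields carrying $SU(3)\times SU(2)$ charge are
$H_u$, $H_d$ and complete $SU(5)$ multiplets, each with a single $G$ charge.
Suppose $A_3=A_2$, as holds with or without a universal GS term. If
$\mu(\Phi)H_uH_d$ is allowed in $W$, where $\mu(\Phi)$ is a monomial in any set
of singlets, then so is $m_{3/2}^2\,\mu(\Phi)$.}
\medskip

To see this, let $h=q(H_u)+q(H_d)$. The complete multiplets add the same amount
$A$ to both anomalies, so
\be
A_3=3w+A,\qquad A_2=2w+(h-w)+A .
\ee
Hence $h=2w$, a relation known from Ref.~\cite{lee}. The KN term then requires
$q(\mu)=w-h=-w$. It follows that $q(\omega^2\mu)=w$, which proves the claim.

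The same operator occurs as a harmless singlet tadpole in the NMSSM\cite{lee}.
In a KN model it violates PQ symmetry, because $\mu(\Phi)$ carries the PQ charge
opposite to $H_uH_d$. Its soft term gives
\be
\delta V\agt m_{3/2}^3\,\mu\agt 10^{11}\ {\rm GeV}^4\simeq 3\times 10^{15}\chi .
\ee
For a generic phase, its coefficient would have to be below $3\times10^{-26}$.

The $Z_{24}^R$ model\cite{gspq} shows how the operator is missed. Its singlets
$X$ and $Y$ have charges $-1$ and $5$, and $W$ has charge $2$. One of the leading
PQ-violating terms made from these fields alone is $X^8Y^2=(X^3Y)^2X^2$, with
$d=8$. But $X^3Y$ transforms like the hidden sector superpotential. So
$\omega^2X^2$, of charge $4-2=2$, is allowed as well, and the true order is $d=4$.
Result 1 applies equally to $Z_4^R$, $Z_6^R$, $Z_8^R$ and $Z_{12}^R$. More singlets
or more complete multiplets cannot repair any of them. A particular UV completion
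might suppress the operator, but the suppression would not come from $G$.

\section{Anomaly cancellation: a floor for the photon coupling}

We now drop the $SU(5)$ relations among the $G$ charges. We require instead that
$A_3=0$, so that no GS field has to be introduced and stabilized. The four
two-singlet KN models\cite{bm} are listed in Table~\ref{tab:base}. Model $B_I$
has the superpotential of Ref.~\cite{msy}, while $B_{II}$ and $B_{IV}$ have the
coupling $X^2H_uH_d$. These are the two forms of $\mu$ discussed in
Ref.~\cite{baer}.

To preserve gauge coupling unification, we add only complete vector-like
multiplets. The $s$th pair has index $\ell_s$, equal to 1 for
${\bf 5}+\overline{\bf 5}$ and 3 for ${\bf 10}+\overline{\bf 10}$. All its
components get mass from the same monomial $M_s$ in $X$ and $Y$. Define
\be
\prod_sM_s^{\ell_s}\propto X^{\ell_X}Y^{\ell_Y},\qquad
I=\mu^{-3}\prod_sM_s^{\ell_s}\propto X^iY^j .
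\ee
In the MSSM, $\alpha_1^{-1}(M_P)\simeq 21$. For vevs below $10^{14}$ GeV and
couplings at most one, each unit of $\ell_X+\ell_Y$ lowers this by at least
$\ln(1/\epsilon)/2\pi>1.6$. Absence of a one-loop Landau pole below $M_P$ thus
implies $\ell_X+\ell_Y\le 13$.

\medskip\noindent
{\bf Result 2.} {\it In these models, let the PQ color anomaly be nonzero,
$A_3=0$, $\ell_X+\ell_Y\le13$ and $d\ge8$. Then $\ell_X+\ell_Y\ge d-6$, and}
\be
\frac{E}{N}\ge\frac83-\frac{4}{d+2}\ \ (B_I),\qquad
\frac{E}{N}\ge\frac83-\frac{4}{3d-12}\ \ (B_{II}),\qquad
\frac{E}{N}\ge\frac83-\frac{4}{d}\ \ (B_{IV}).
\label{eq:floor}
\ee

\begin{table}[h]
\caption{The four base models. The last two columns are the lower bounds on $E/N$.}
\label{tab:base}
\begin{tabular}{lccccccc}
\hline
 & $\mu$ & $W_{PQ}$ & PQ$(X,Y)$ & $(i,j)$ & $\sigma$ & $d=8$ & $d=10$\\
\hline
$B_I$ & $XY$ & $X^3Y$ & $(1,-3)$ & $(\ell_X-3,\ell_Y-3)$ & $i-3j$ & $34/15$ & $7/3$\\
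$B_{II}$ & $X^2$ & $X^3Y$ & $(1,-3)$ & $(\ell_X-6,\ell_Y)$ & $3j-i$ & $7/3$ & $22/9$\\
$B_{III}$ & $Y^2$ & $X^3Y$ & $(1,-3)$ & $(\ell_X,\ell_Y-6)$ & $(i-3j)/3$ & -- & --\\
$B_{IV}$ & $X^2$ & $X^2Y^2$ & $(1,-1)$ & $(\ell_X-6,\ell_Y)$ & $j-i$ & $13/6$ & $34/15$\\
\hline
\end{tabular}
\end{table}

The reason is that the monomial $I$ controls both the quality and the coupling.
The quark Yukawa matrices have nonzero determinants, so
$\sum[2q(Q)+q(U^c)+q(D^c)]=3(2w-h)$ even for family-dependent charges. Therefore
\be
A_3=3w+3(2w-h)-6w-\sum_s\ell_s\,q(M_s)=-q(I),
\ee
and $A_3=0$ makes $I$ invariant. This is the anomaly argument which also ties
quality to the domain wall number\cite{lrs}. If $I$ has negative powers, we
replace them by conjugate fields. The result is an allowed term in $K$.

Next let $P$ denote PQ charge. The same sum gives $2N=-P(I)$, so this term
violates PQ symmetry, and
\be
d\le|i|+|j|\le\ell_X+\ell_Y+6 .
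\label{eq:dI}
\ee
The electromagnetic anomaly $E$ receives $4P(\mu)$ from quarks and leptons,
$-P(\mu)$ from higgsinos and $-\frac43\sum\ell_sP(M_s)$ from the new multiplets.
Thus $E=-\frac43P(I)-P(\mu)$, or
\be
\frac EN=\frac83-\frac4\sigma,\qquad \sigma\equiv-\frac{2P(I)}{P(\mu)} .
\ee
Now $i+j=\ell_X+\ell_Y-6$ lies between $-6$ and $7$, while $|i|+|j|\ge8$. So $i$
and $j$ are nonzero and of opposite sign.
\begin{itemize}
\item In $B_{II}$ and $B_{IV}$ this means $-6\le i<0<j$. For $B_{IV}$ we get
$\sigma=j+|i|\ge d$. For $B_{II}$ we get $\sigma=3(j+|i|)-2|i|\ge3d-12$.
\item In $B_I$, the case $i<0<j$ has $\sigma<0$ and hence $E/N>8/3$. The case
$j<0<i$ has $\sigma=(i+|j|)+2|j|\ge d+2$.
\end{itemize}
This proves Result 2. For $C_{QCD}=1.92$, the three models must have
$C_\gamma\agt0.35$, $0.41$ and $0.25$, to be compared with $0.08$ at $E/N=2$.

Under the stated hypotheses, the $d=8$ bounds cannot be improved and $B_{III}$
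must be left out. Take $(i,j)=(7,-1)$, $(-6,2)$, $(6,-4)$ and $(-5,3)$ for
$B_I,\ldots,B_{IV}$. Let $G$ consist of all phase rotations, of order dividing a
large integer, which respect $W$ and leave $I$ fixed. Since $\omega$ transforms
like $W_{PQ}=X^{i_0}Y^{j_0}$, a term $X^xY^y\omega^k$ of low order is allowed in
$K$ only if
\be
(x,y)+k(i_0,j_0)=t\,(i,j)
\ee
for an integer $t$. It violates PQ symmetry when $t\ne0$. As $|i_0-j_0|\le2$, its
order $|x|+|y|+2|k|$ is then at least $|i-j|$. A term in $W$ needs both entries
of $(i_0,j_0)+t(i,j)$ to be non-negative. For $t\neq0$ this happens only for
$X^{10}$ in $B_I$, which has order 8. So the $B_I$, $B_{II}$ and $B_{IV}$ examples
have $d=8$ and saturate Eq.~\ref{eq:floor}. The $B_{III}$ example has $d=10$ and
$E/N=2$.

\section{An anomaly-free model: charges and vacuum}

By Eq.~\ref{eq:dI}, $d=10$ requires $\ell_X+\ell_Y\ge4$. We reach this minimum
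with $B_{II}$ and four ${\bf 5}+\overline{\bf 5}$ pairs coupled to $Y$. Each pair
contains color triplets $T,\bar T$ of hypercharge $\mp\frac13$ and doublets
$L',\bar L'$ of hypercharge $\mp\frac12$. We also include three right-hand
neutrinos $N^c$. The symmetry is
\be
G=Z_{54}\times Z_8^R ,
\ee
with charges $3P$ and $2\rho$ given by Table~\ref{tab:charges}. An operator is
allowed if $P$ is a multiple of 18 and, modulo 4, $\rho=0$ in $K$ or $\rho=1$ in
$W$. The continuous $U(1)_P$ is the accidental PQ symmetry. We assume that the
hidden sector breaks $G$ only through $\omega$ and through the $F$-terms of
neutral fields.

\begin{table}[h]
\caption{Charges in the $Z_{54}\times Z_8^R$ model. They are family independent.}
\label{tab:charges}
\begin{tabular}{c|cccccccccc|cccc|c}
\hline
 & $X$ & $Y$ & $H_u$ & $H_d$ & $Q$ & $U^c$ & $D^c$ & $L$ & $E^c$ & $N^c$
 & $T$ & $\bar T$ & $L'$ & $\bar L'$ & $\omega$\\
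\hline
$P$ & $1$ & $-3$ & $-2$ & $0$ & $1$ & $1$ & $-1$ & $-\frac13$ & $\frac13$ & $\frac13$
 & $2$ & $1$ & $\frac53$ & $\frac43$ & $0$\\
$\rho$ & 0 & 1 & 0 & 1 & 0 & 1 & 0 & 0 & 0 & 1 & 0 & 0 & 0 & 0 & 1\\
\hline
\end{tabular}
\end{table}

We take the continuous gauge group to be the direct product
$SU(3)\times SU(2)\times U(1)$. The hypercharge anomaly $A_1$ then weights each
fermion by the square of six times its hypercharge. In integer charges, the
$Z_{54}$ anomalies are
\bea
A_3&=&3(6+3-3)+4\cdot9=54,\qquad A_2\ =\ 3(9-1)-6+4\cdot9=54,\nonumber\\
A_1&=&3(18+144-36-18+36)-108+4\cdot270=26\cdot54 .
\eea
Under $Z_8^R$, matter fermions have charge $2\rho-1$ and gauginos have charge 1.
The two higgsinos cancel, leaving
\bea
A_3&=&6+3(-2+1-1)-8=-8,\qquad A_2\ =\ 4+3(-3-1)-8=-16,\nonumber\\
A_1&=&3(-6+48-12-18-36)-4\cdot60=-39\cdot8 .
\eea
All six vanish modulo the order of the group, so no GS term is needed. We do not
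impose the nonlinear or gravitational conditions, which depend on heavy and
hidden sector states\cite{ir,bd}.

The allowed superpotential contains the MSSM Yukawa couplings and
\bea
W&\ni&\frac{\lambda}{M_P}X^3Y+\frac{\lambda_\mu}{M_P}X^2H_uH_d
+\kappa Y(T\bar T+L'\bar L')+f'L'H_uN^c\nonumber\\
&&+\frac{c_B}{M_P}XU^cD^cD^c+\frac{c_\nu}{M_P^2}X^2LH_uN^c
+\frac{c_T}{M_P^2}X^2YTD^c .
\label{eq:W}
\eea
Here $(i,j)=(-6,4)$, so $\sigma=2N=18$ and $E/N=22/9$. With heavy masses near
$2\times10^{11}$ GeV, the gauge couplings still unify at one loop and stay
perturbative up to $M_P$.

PQ symmetry is broken by a large soft term, as in Refs.~\cite{gspq,bm}. For
\be
V=\frac{\lambda^2}{M_P^2}\left(|X|^6+9|X|^4|Y|^2\right)+m^2\left(|X|^2+|Y|^2\right)
-\left(\frac{\lambda A_\lambda}{M_P}X^3Y+{\rm h.c.}\right)
\ee
with $A_\lambda>4m$, the global minimum lies at
\be
v_X^2=3v_Y^2,\qquad
u\equiv\frac{\lambda v_X^2}{M_P}=\frac{A_\lambda+\sqrt{A_\lambda^2-12m^2}}{6\sqrt3},\qquad
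f_a=\frac{\sqrt{2(v_X^2+9v_Y^2)}}{18}=0.157\,v_X .
\label{eq:vac}
\ee
As a benchmark we take $m=10$ TeV, $A_\lambda=5m$, $\lambda=0.012$, $\kappa=0.3$
and $\lambda_\mu=4.3\times10^{-4}$. This gives $v\equiv v_X=1.3\times10^{12}$ GeV,
$\epsilon=5.3\times10^{-7}$ and $\mu=300$ GeV.

\section{PQ violation: trees and loops}

It is not enough to examine the singlets. For instance,
$(T\bar T)^2Y^{\dagger4}/M_P^6$ is allowed in $K$ and violates PQ symmetry. It
has dimension only eight, and its heavy lines can be closed into loops. We now
show that no such term spoils the quality.

\medskip\noindent
{\bf Result 3.} {\it Let $\epsilon^6\le m/M_P\le\epsilon^2$, with heavy masses of
order $v$. Include every allowed operator, with any fields and derivatives and
with coefficient at most of order one in Planck units. At each order of
perturbation theory, up to numerical factors and logarithms, the PQ-violating
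potential obeys}
\be
\delta V\alt m^2M_P^2\,\epsilon^{10}=m^2v^2\epsilon^8 .
\label{eq:dV}
\ee

We use supergraphs and a mass-independent regulator, since power divergences only
renormalize coefficients already included. At the scale $v$, a vertex of
dimension $n$ costs $\epsilon^r$, where its {\it weight} is $r=n-2$ in $K$ and
$r=n-3$ in $W$. Let $x$ and $k$ be its net numbers of $X$ and $\omega$ factors.
Define
\be
z=3\rho+P-x-3k\quad({\rm in}\ K),\qquad z=3(\rho-1)+P-x-3k\quad({\rm in}\ W).
\ee
This is the violation of an auxiliary $R$-symmetry under which $X$, $Y$ and
$\omega$ are all neutral. The $z$ values of the vertices in a graph therefore add
up to that of the operator it generates, however that operator depends on $X$, $Y$
and $\omega$. An insertion of a soft term, or of $F_X$ or $F_Y$, has $|z|=3$ and
costs $m/v\le\epsilon$. We count it as a vertex of weight one.

{\it Vertices of weight $r\le0$ have $z=0$, and those of weight one have $|z|\le3$.}
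These vertices have $n\le3$ in $K$ or $n\le4$ in $W$. Each unit of dimension
carries $|P|\le3$ and $|\rho|\le1$, so they conserve $P$ and $\rho$ exactly and
$z=-x-3k$. Among the chiral fields, no gauge singlet has $P=0$ or $-1$, and no
gauge-invariant bilinear has $(P,\rho)=(-1,1)$. Hence $x=k=0$ in every
field-dependent term with $r\le0$. For $r=1$, either $k=0$ and $|x|\le3$, or $k=1$
and $x=0$.

{\it PQ-violating vertices have $r\ge6$. If $r=6$ then $|z|\ge4$, and if $r=7$
then $z\ne0$.}
For $r\le7$ we have $n\le10$, so $|P|=18$. Every field and superderivative has
$|\rho|\le1$ and $|P+\rho|\le2$ per unit of dimension. Treating $X$ and $\omega$
separately gives
\be
n\ge|\rho|+|x|+|k|,\qquad 2n\ge|P+\rho|+|x|+3|k| .
\label{eq:ineq}
\ee
In $K$ we have $n\le9$ and may take $P=18$. Equation~\ref{eq:ineq} leaves three cases.
\begin{itemize}
\item $\rho=0$. Then $n=9$, $x=k=0$ and $z=18$.
\item $\rho=-4$. Then $z=6-x-3k$ with $|x|+3|k|\le2n-14$. So $z\ge2$ for $n=9$
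and $z\ge4$ for $n=8$. For $n=7$, every factor must be $Y^\dagger$, $H_u^\dagger$,
$U^c$ or $T$. The last three have negative hypercharge, and $Y^{\dagger7}$ has
$P=21$. So $n=7$ does not occur.
\item $\rho=-8$. Then $z=-6-x-3k$ with $|x|+|k|\le n-8$. So $z=-6$ for $n=8$ and
$z\le-3$ for $n=9$.
\end{itemize}
In $W$ we have $n\le10$, $x,k\ge0$ and $\rho=1$, 5 or 9. There are four cases.
\begin{itemize}
\item $P=18$. Then $n=10$, $\rho=1$, $k=0$ and $x\le1$, so $z\ge17$.
\item $P=-18$, $\rho=1$. Then $n\ge9$ and $z\le-18$.
\item $P=-18$, $\rho=9$. Then $z=6-x-3k$ with $x+k\le n-9$. So $z=6$ for $n=9$ and
$z\ge3$ for $n=10$.
\item $P=-18$, $\rho=5$. Then $z\le-6$, and it remains to show $n\ge9$. There are
$y\le5$ factors of $Y$. For every other chiral field, $P$ plus $\frac32$ times
the hypercharge is at least $-\frac54$. Hence $n\ge y+\frac45(18-3y)$, and
$n\le8$ forces $y=5$ and $n=8$. The other three fields have $\rho=0$ and total
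$P=-3$. They are $D^cD^cD^c$, or $H_uH_u$ times $X$, $Q$ or $\bar T$. None of
these is gauge invariant.
\end{itemize}

Together, the two statements show that a PQ-violating graph with total $z=0$ has
total weight at least 8. Now integrate out the heavy multiplets. The remaining
particles have masses $\alt m$, and the Higgs vevs are $\alt m$. There are three
kinds of PQ-violating term.

1. {\it K\"ahler terms in $X$, $Y$ and $\omega$ alone.} The $d^4\theta$ integral
needs one $F$ and one $F^\dagger$ insertion. These supply $m^2$ and no net $z$.
The rest of the graph has $z=0$ and so has weight at least 8. This gives
$\delta V\alt m^2v^2\epsilon^8$.

2. {\it Superpotential terms $X^xY^y\omega^k$.} Loops do not generate these, and
there is no heavy singlet to exchange. We need only solve $y+k=1$ mod 4, with
$x-3y$ a nonzero multiple of 18. Either $x\ge18$, or else $y\ge6$ and hence
$y+k\ge9$. For $k\ge1$ the lowest term is $Y^6\omega^3$, with $n=12$. For $k=0$
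it is $X^3Y^{13}$, with $n=16$. These two classes give at most
$m^2M_P^2\epsilon^{10}$ and $mM_P^3\epsilon^{16}$. Both obey Eq.~\ref{eq:dV}.

3. {\it Terms with MSSM or $N^c$ fields.} Gauge invariance and the integrality of
$P$ require at least two such fields. Each contributes a factor $\alt m$, through
a vev or a loop. K\"ahler terms, and superpotential terms of dimension three or
more in these fields, thus give $\delta V\alt\epsilon^6m^4\le m^2v^2\epsilon^8$.
The only remaining term is $H_uH_d$ in $W$. It has $z=-2$, so it needs total
weight at least 7. It gives $\delta V\alt\epsilon^7vm^3\le m^2v^2\epsilon^8$.

This establishes Result 3. The bound is attained by
$K\ni cX^6Y^{\dagger4}/M_P^8+{\rm h.c.}$ In the vacuum of Eq.~\ref{eq:vac},
$|F_X/X|=|F_Y/Y|=\sqrt3u$, and this term gives a potential of amplitude
$16|c|u^2M_P^2\epsilon^{10}$. At the benchmark it shifts $\bar\theta$ by at most
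$4\times10^{-13}|c|$.

\section{Signals at colliders and underground}

The element $e^{2\pi iP}$ of $Z_{54}$ acts only on leptons, including $L'$ and
$\bar L'$, and no vev breaks it. It is the lepton triality of Ib\'a\~nez and
Ross\cite{ir}. Refs.~\cite{allaxion,wimpq} suggested adding such a triality, and
here it is part of the symmetry which protects the axion. Lepton number can change
only in multiples of three. With all superpartners heavier than the proton,
$p\to e^+\pi^0$, $p\to K^+\bar\nu$ and every other nucleon decay to fewer than
three leptons are exactly forbidden. The remaining modes need operators of
dimension nine or more, built from Planck-suppressed vertices.

Triality also forbids Majorana neutrino masses and neutrinoless double beta decay.
Equation~\ref{eq:W} instead gives Dirac masses by the mechanism of
Ref.~\cite{cleaver} (see also Ref.~\cite{crsv}):
\be
m_\nu=c_\nu\epsilon^2\langle H_u\rangle\simeq0.05\ {\rm eV}\ c_\nu
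\left(\frac{v_X}{1.3\times10^{12}\ {\rm GeV}}\right)^2 .
\label{eq:mnu}
\ee

Baryon number is violated by $\lambda''=c_B\epsilon\sim10^{-7}$. This is the size
proposed in Ref.~\cite{allaxion}, and it lies below the dinucleon decay and
$n$--$\bar n$ limits for multi-TeV squarks\cite{gs}. The lightest higgsino can
decay as $\tz_1\to tbs$. Keeping only right-stop exchange, the spin-averaged
squared amplitude is
$6f_t^2|\lambda''_{323}|^2(p_{\tz_1}\!\cdot p_t)(p_b\cdot p_s)/m_{\tilde t}^4$.
The phase space integral is that of muon decay. Adding the conjugate channel,
\be
\Gamma\simeq\frac{f_t^2|\lambda''_{323}|^2m_{\tz_1}^5}{1024\pi^3m_{\tilde t}^4}
\left(1-8\eta+8\eta^3-\eta^4-12\eta^2\ln\eta\right),\qquad
\eta=\frac{m_t^2}{m_{\tz_1}^2} .
\ee
For $m_{\tz_1}=300$ GeV, $m_{\tilde t}=2$ TeV and $f_t=0.85$, the lifetime is
$2\times10^{-4}\ {\rm s}\,(10^{-7}/\lambda''_{323})^2$. Relic higgsinos thus decay
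before nucleosynthesis if $c_B\agt0.01$. At $\lambda''=10^{-7}$ the decay length
is about 70 km, so the LHC and ILC signals of Ref.~\cite{baer} are unchanged.

The heavy multiplets leave no relics either. The doublets decay through $f'$. The
triplets mix with $D^c$ through $c_T$, at an angle $\sim\epsilon^2$. Their width
$\sim f_b^2\epsilon^4M_T/16\pi$ corresponds to a lifetime below a microsecond for
$f_b\sim0.1$.

\section{Signals at axion and WIMP detectors}

No WIMP survives, so the model agrees with the LZ limits and predicts no WIMP
signal. The domain wall number is 18. We therefore assume, as in
Ref.~\cite{seren}, that PQ symmetry is broken during inflation and is not
restored. The usual isocurvature limit then applies. Combining
Eqs.~\ref{eq:vac} and \ref{eq:mnu} with
$m_a=5.7\ \mu{\rm eV}\,(10^{12}\ {\rm GeV}/f_a)$\cite{ghpv} gives
\be
m_a\simeq28\ \mu{\rm eV}\left(c_\nu\,\frac{0.05\ {\rm eV}}{m_\nu}\right)^{1/2}.
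\ee
This fixes the mass up to order-one factors from $c_\nu$ and the ratio of vevs.
In a standard radiation era, a $28\ \mu$eV axion makes up all the dark matter for
a misalignment angle $\theta_i\simeq2.2$\cite{borsanyi}, so the angle need not be
tuned.

The photon coupling at a given mass has no such freedom:
\be
C_\gamma=\frac{22}{9}-1.92(4)=0.52(4),\qquad
g_{a\gamma\gamma}\simeq3.0\times10^{-15}\ {\rm GeV}^{-1}\,\frac{m_a}{28\ \mu{\rm eV}} .
\ee
This is 70\% of the non-supersymmetric DFSZ coupling, at a frequency near 7 GHz.
Haloscope power scales as $C_\gamma^2$. At central values it is about 40 times
that of the $E/N=2$ models, or 9 times if the lattice value of $C_{QCD}$ is used.

These results have limits. Result 2 does not cover $B_{III}$, additional singlets,
multiplets with split mass terms, or masses generated by $\omega$. Symmetries with
a GS term and non-unified charges escape both Results 1 and 2. In the model, the
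small ratio $\mu/m$ comes from a small coupling $\lambda_\mu$, which is
technically natural but unexplained. We have not constructed the hidden sector or
a mechanism of baryogenesis. The value of $\theta_i$ assumes that saxions, axinos
and gravitinos never dominate the energy density.

\section{Bullet point summary}

\begin{itemize}
\item Operators containing the gravitino mass must be counted in the axion quality problem.
\item Once they are, no $SU(5)$-compatible abelian symmetry with universal
anomalies protects the KN axion. This includes $Z_{24}^R$.
\item Without a GS term, protection in the two-singlet models requires new colored matter.
\item With complete multiplets, it forces $E/N\ge34/15$, $7/3$ and $13/6$ in
$B_I$, $B_{II}$ and $B_{IV}$. The higgsino cancellation is then excluded.
\item A $Z_{54}\times Z_8^R$ model with four ${\bf 5}+\overline{\bf 5}$ pairs
saturates the $d=10$ bounds on both matter content and $E/N$. Loops do not spoil
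its quality.
\item The same symmetry yields the mu term, lepton triality, Dirac neutrino masses
and early higgsino decay.
\item We then expect an axion near $30\ \mu$eV with $E/N=22/9$, light higgsinos at
colliders and no relic WIMP.
\end{itemize}

\end{document}
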